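\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}

\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}

\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\End}{End}

\newcommand{\oo}[1]{\mathbin{{}_{(#1)}}}

\begin{document}

\title[Leading coefficients and graded conformal algebras]
{Leading coefficients and the structure of finite graded
associative conformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Kolesnikov's classification of simple
and semisimple graded associative conformal algebras of finite type.
Such an algebra embeds into the current algebra over a finite-dimensional
graded algebra. If the dimension of the latter is as small as possible, then
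a comparison of leading coefficients shows that the embedding is surjective.
The same method describes finite irreducible graded algebras of conformal
endomorphisms. The non-graded case is not assumed, and the base field may be
any infinite field.
\end{abstract}

\maketitle

\section{Introduction}

Conformal algebras originate in the theory of vertex algebras \cite{Kac1998}.
They are modules over $H=\Bbbk[T]$ with a product depending polynomially on a
parameter, and they are called {\em finite\/} when finitely generated over~$H$.
The basic example is the current algebra $\Cur A=H\otimes A$ over an ordinary
finite-dimensional algebra~$A$.

Over an algebraically closed field of characteristic zero, every finite
semisimple associative conformal algebra is a direct sum of algebras
$\Cur M_n(\Bbbk)$. This was first deduced from the classification of finite
Lie conformal algebras \cite{DK1998,Kac1997}. Finite irreducible subalgebras
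of $\Cend_N$ were found in \cite[Theorem~5.2]{BKL2003}, by means of the
conformal Cartan--Jacobson theorem. Both results were proved again in
\cite{Kol2006} through a study of subalgebras of matrices over the Weyl
algebra. For algebras already known to have a conformal unit, there is also a
proof based on differential algebras \cite{Retakh2006}.

Kolesnikov \cite{KolGraded} defined $(\Gamma,\sigma,\varphi)$-graded conformal
algebras, where $\Gamma$ is any group, $\sigma$ is a character, and $\varphi$
is a 2-cocycle. For finite $\Gamma$ they describe pseudo-algebras over the
coordinate Hopf algebra of a linear algebraic group with identity
component~$\mathbb A^1$. He proved that a finite simple associative algebra of
this kind is the current algebra over a simple graded algebra, and that a
finite semisimple one is a direct sum of simple ones
\cite[Corollaries 4 and~5]{KolGraded}. These statements are derived from a
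description of finite irreducible graded algebras of conformal endomorphisms
\cite[Theorem~2]{KolGraded}. Its proof applies both non-graded theorems above,
and the description of automorphisms of $\Cend_N$, to the component of
degree~$e$, and then determines the other components.

The purpose of this note is to prove these results directly from the axioms.
The classification (Theorem~\ref{thm:Main}) follows from two observations.
First, a finite algebra acts locally finitely on each of its modules, so a
finite semisimple algebra $C$ embeds into some $\Cur A$ with $\dim A<\infty$.
Second, if $A$ is spanned by the coefficients of the elements of $C$, then the
leading coefficients of an ideal of $C$ span an ideal $L$ of $A$, and $L^2$ is
contained in~$C$. When $\dim A$ is minimal, this forces $C=\Cur A$.
The only other ingredient is the decomposition of an ordinary semisimple graded
algebra into simple ideals, whose classical proof we include.
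The description of irreducible subalgebras (Theorem~\ref{thm:Irreducible})
follows in the same way, but the classification no longer depends on it.
No earlier theorem on conformal algebras is used.

Both observations have precedents. A degree bound closely related to local
finiteness appears in \cite[Lemma~1]{Kol2011}, and a finite-dimensional
invariant subspace of minimal dimension is used in
\cite[Lemma~3.3.4]{Kol2006}. Leading coefficients are used in
\cite[Theorem~5.3]{BKL2003} and \cite[Section~3]{Retakh2006} for subalgebras
that contain the unit of the ambient conformal algebra. The point of
Proposition~\ref{prop:Leading} below is that it produces constant elements
of $C$ when no unit or idempotent is known to exist.

\section{Preliminaries in graded conformal algebras}

Throughout, $\Bbbk$ is an infinite field and $H=\Bbbk[T]$. We use freely the
fact that the values of a polynomial with coefficients in a linear space span
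the same subspace as its coefficients.

Fix a group $\Gamma$ with identity $e$, a homomorphism
$\sigma:\Gamma\to\Bbbk^*$, and a map $\varphi:\Gamma\times\Gamma\to\Bbbk$
such that
\[
\varphi(\alpha\beta,\gamma)+\sigma(\gamma)\varphi(\alpha,\beta)
=\varphi(\alpha,\beta\gamma)+\varphi(\beta,\gamma),
\qquad \varphi(e,\alpha)=\varphi(\alpha,e)=0 .
\]

\begin{defn}[\cite{KolGraded}]\label{defn:Graded}
An {\em associative $(\Gamma,\sigma,\varphi)$-graded conformal algebra\/}
over the affine line is a direct sum of $H$-modules
$C=\bigoplus_{\gamma\in\Gamma}C_\gamma$ with bilinear operations
$(\cdot\oo{\lambda}\cdot)$, $\lambda\in\Bbbk$, subject to the following
conditions. For $a\in C_\alpha$, $b\in C_\beta$, $c\in C$, the product
$a\oo{\lambda}b$ is a polynomial in $\lambda$ with coefficients in
$C_{\alpha\beta}$, and
\begin{gather*}
Ta\oo{\lambda}b
 =-\sigma(\alpha)\bigl(\lambda+\varphi(\alpha,\alpha^{-1})\bigr)
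  (a\oo{\lambda}b),\\
a\oo{\lambda}Tb
 =\bigl(T+\sigma(\alpha\beta)\lambda+\varphi(\alpha^{-1},\alpha\beta)\bigr)
  (a\oo{\lambda}b),\\
(a\oo{\lambda}b)\oo{\mu}c=a\oo{\lambda}(b\oo{\nu}c),
\quad
\nu=\sigma(\alpha)\bigl(\mu-\lambda-\varphi(\beta^{-1},\alpha^{-1})\bigr).
\end{gather*}
\end{defn}

From now on, all algebras, ordinary or conformal, are associative and
$\Gamma$-graded, and need not have a unit.
{\em All subalgebras, ideals (including one-sided ones), and modules are
graded, and homomorphisms preserve degrees.}
An algebra is {\em simple\/} if its multiplication is nonzero and it has no
nonzero proper ideals. It is {\em semisimple\/} if it has no nonzero ideal
with zero multiplication. In particular, simple algebras are semisimple.

A change of parameter makes the axioms shorter. For $a\in C_\alpha$ put
\[
a\circ_s b=a\oo{\lambda}b,\qquad
s=-\sigma(\alpha)\bigl(\lambda+\varphi(\alpha,\alpha^{-1})\bigr),
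\]
extend $\circ_s$ by linearity, and denote
\[
\ell_{\alpha,\beta}(s)=\sigma(\beta)s+\varphi(\alpha,\beta).
\]
Then $a\circ_s b$ is polynomial in $s$, and the three identities become
\begin{gather}
Ta\circ_s b=s\,(a\circ_s b),                            \label{eq:Left}\\
a\circ_s Tb=(T-\ell_{\alpha,\beta}(s))(a\circ_s b),     \label{eq:Right}\\
a\circ_s(b\circ_t c)
   =(a\circ_s b)\circ_{t+\ell_{\alpha,\beta}(s)}c.      \label{eq:Assoc}
\end{gather}
To see this, note that the cocycle condition makes $\Gamma\times\Bbbk$ a group
under $(\alpha,s)(\beta,t)=(\alpha\beta,t+\ell_{\alpha,\beta}(s))$, and that
our substitution reads $(\alpha,s)=(\alpha^{-1},\lambda)^{-1}$.
The scalar $r=\sigma(\alpha\beta)\lambda+\varphi(\alpha^{-1},\alpha\beta)$
satisfies $(\alpha^{-1},\lambda)(\alpha\beta,0)=(\beta,r)$. Hence
$(\alpha,s)(\beta,r)=(\alpha\beta,0)$ and $r=-\ell_{\alpha,\beta}(s)$, which
gives \eqref{eq:Right}. The formula for $\nu$ says that
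$(\beta^{-1},\nu)(\alpha^{-1},\lambda)=((\alpha\beta)^{-1},\mu)$, and taking
inverses gives \eqref{eq:Assoc}.

A {\em module\/} over $C$ is a graded $H$-module $M$ with bilinear operations
$\circ_s:C_\alpha\times M_\beta\to M_{\alpha\beta}$ that are polynomial in $s$
and satisfy \eqref{eq:Left}--\eqref{eq:Assoc} with the last factor in~$M$.
When $M$ is finitely generated over $H$, a subalgebra of the algebra
$\Cend^\Gamma M$ of conformal endomorphisms \cite{KolGraded} is the same as a
conformal algebra acting faithfully on~$M$. Such a subalgebra is
{\em irreducible\/} if it is nonzero and $M$ has no nonzero proper submodules.

\begin{exmp}
For an ordinary algebra $A$, the {\em current algebra\/} $\Cur A$ is
$H\otimes A=A[T]$ with the operations
\begin{equation}\label{eq:Current}
(f\circ_s g)(T)=f(s)\,g(T-\ell_{\alpha,\beta}(s)),
\qquad f\in A_\alpha[T],\ g\in A_\beta[T].
\end{equation}
If $V$ is a finite-dimensional graded space, then $\End V$ is graded: its
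component of degree $\alpha$ consists of the maps sending each $V_\beta$ into
$V_{\alpha\beta}$. For a subalgebra $A\subseteq\End V$, formula
\eqref{eq:Current} with $g\in V_\beta[T]$ realizes $\Cur A$ as a subalgebra of
$\Cend^\Gamma(H\otimes V)$.
\end{exmp}

\section{Subalgebras of current conformal algebras}

Let $M$ be a module over a conformal algebra $C$. A graded $\Bbbk$-subspace
$V\subseteq M$ is called {\em invariant\/} if $C\circ_s V\subseteq V$ for all
$s\in\Bbbk$. It need not be an $H$-submodule.

\begin{lem}\label{lem:Embedding}
Suppose $C$ is finite. Then every finite subset of $M$ lies in a
finite-dimensional invariant subspace. For every finite-dimensional invariant
subspace $V$, the rule
\[
\rho_V(a)(s)\,v=a\circ_s v,\qquad a\in C,\ v\in V,\ s\in\Bbbk,
\]
defines a homomorphism $\rho_V:C\to\Cur\End V$ whose kernel annihilates $HV$.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_m$ be homogeneous generators of $C$ over $H$, and let
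$v\in M$ be homogeneous. The span of $v$ and all $a_i\circ_s v$ is graded, and
it is finite-dimensional because each $a_i\circ_s v$ is polynomial in~$s$.
By \eqref{eq:Left} it contains $a\circ_s v$ for all $a\in C$, so by
\eqref{eq:Assoc} it is invariant. Finite sums of such subspaces prove the
first claim.

Since $\dim V<\infty$, the operator $\rho_V(a)(s)$ is polynomial in $s$, so
$\rho_V(a)\in(\End V)[T]$. The map $\rho_V$ preserves degrees, and it is
$H$-linear by \eqref{eq:Left}. For $a\in C_\alpha$, $b\in C_\beta$, identity
\eqref{eq:Assoc} gives
\[
\rho_V(a\circ_s b)(t)=\rho_V(a)(s)\,\rho_V(b)(t-\ell_{\alpha,\beta}(s)),
\]
which is the product \eqref{eq:Current}. Finally, a homogeneous element that
annihilates $V$ annihilates $HV$ by \eqref{eq:Right}.
\end{proof}

Let $C$ be a subalgebra of $\Cur B$, and let $A\subseteq B$ be the span of the
values $f(s)$, where $f\in C$ is homogeneous and $s\in\Bbbk$. Then $A$ is a
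subalgebra of $B$, since
\[
f(s)g(t)=(f\circ_s g)(t+\ell_{\alpha,\beta}(s)),
\qquad f\in C_\alpha,\ g\in C_\beta,
\]
and $C\subseteq\Cur A$. We say that $C$ is {\em full\/} in $\Cur A$.

\begin{prop}\label{prop:Leading}
Let $C$ be a full subalgebra of $\Cur A$, and let $K$ be an ideal of~$C$.
Denote by $L$ the span of the leading coefficients of the nonzero homogeneous
elements of~$K$. Then $L$ is an ideal of $A$, and $\Cur(L^2)\subseteq K$.
\end{prop}

\begin{proof}
The subspace $L$ is graded by construction. Take nonzero elements
\[
f=aT^m+\dots\in C_\alpha,\qquad g=bT^n+\dots\in C_\beta,
\]
with leading coefficients $a$ and $b$, and suppose that at least one of them
lies in~$K$. Write
\[
f\circ_s g=f(s)\,g(T-\ell_{\alpha,\beta}(s))=\sum_{j=0}^{m+n}s^jF_j(T).
\]
This belongs to $K_{\alpha\beta}$ for all $s\in\Bbbk$, so every $F_j$ belongs
to $K_{\alpha\beta}$.

Suppose $g\in K$. For $s\in\Bbbk$, the polynomial $f\circ_s g$ has degree at
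most $n$ in $T$, and its coefficient at $T^n$ is $f(s)b$. Thus $f(s)b$ is zero
or a leading coefficient, and in both cases $f(s)b\in L$. Since $C$ is full,
$AL\subseteq L$.

Suppose $f\in K$. For $t\in\Bbbk$ put
$h(T)=\sigma(\beta)^{-1}(T-t-\varphi(\alpha,\beta))$, so that
$T-\ell_{\alpha,\beta}(h(T))=t$. As $K_{\alpha\beta}$ is an $H$-module,
it contains
\[
\sum_j h(T)^jF_j(T)=f(h(T))\,g(t).
\]
This polynomial has degree at most $m$, and its coefficient at $T^m$ is
$\sigma(\beta)^{-m}a\,g(t)$. As above, it follows that $LA\subseteq L$.

Finally, suppose $f,g\in K$. The top coefficient
\[
F_{m+n}=(-\sigma(\beta))^n\,ab
\]
does not depend on $T$. Hence the constant polynomial $ab$ lies in $K$.
Therefore $L^2\subseteq K$, and so $\Cur(L^2)=HL^2\subseteq K$.
\end{proof}

\begin{cor}\label{cor:SimpleCurrent}
If $A$ is simple, then $\Cur A$ is simple and has no proper full subalgebras.
\end{cor}

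\begin{proof}
Let $K$ be a nonzero ideal of a full subalgebra $C$. In
Proposition~\ref{prop:Leading} we have $L=A=A^2$, so $K=\Cur A$.
Taking $C=\Cur A$ gives the first claim, and taking $K=C$ gives the second.
\end{proof}

\begin{exmp}
Let $\Gamma=\{e\}$, $A=\Bbbk[\varepsilon]/(\varepsilon^2)$, and
$u=1+\varepsilon T$. Then $u\circ_s u=u$, so $Hu\simeq\Cur\Bbbk$ is a proper
full subalgebra of $\Cur A$, with $L=\Bbbk\varepsilon$. Thus even a simple
conformal algebra may be embedded into a current algebra that is too large.
This is the reason for the minimal choices made in
Section~\ref{sec:Structure}.
\end{exmp}

\section{Finite-dimensional graded algebras}

We need one classical fact on ordinary algebras, a part of the graded
Wedderburn theorem (cf.\ \cite{BZS,NO1982}). The standard proof by means of
Brauer's lemma runs as follows.

\begin{lem}\label{lem:Wedderburn}
A finite-dimensional semisimple graded algebra $A$ is a direct sum of ideals,
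each of which is a simple algebra with a unit of degree~$e$.
\end{lem}

\begin{proof}
If $P$ is a left ideal with $P^2=0$, then the ideal $P+PA$ also has zero
square, so $P=0$. The same holds for right ideals.

Every nonzero left ideal contains a nonzero idempotent of degree $e$. Indeed,
it contains a minimal left ideal $P$, and $Px\ne0$ for some homogeneous
$x\in P$. Then $Px=P$, so $y\mapsto yx$ is a bijection of $P$. The unique
$w\in P$ with $wx=x$ has degree $e$ and satisfies $w^2=w$.

Let $I$ be a minimal ideal of $A$. Choose an idempotent $u\in I_e$ for which
the left ideal $N(u)=\{x\in I\mid xu=0\}$ has the least dimension. If
$N(u)\ne0$, take a nonzero idempotent $w\in N(u)$ of degree $e$ and put
$u'=u+w-uw$. Then $u'u=u$ and $u'w=wu'=w$. So $u'$ is an idempotent,
$N(u')\subseteq N(u)$, and $w\notin N(u')$, a contradiction.
Hence $N(u)=0$, that is, $xu=x$ for all $x\in I$. The right ideal
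$Q=\{x\in I\mid ux=0\}$ satisfies $Q^2=QuQ=0$, so $Q=0$ and $u$ is the unit
of~$I$.

For $a\in A$ we get $au=uau=ua$. Hence $A=I\oplus I'$, where
$I'=\{a-au\mid a\in A\}$ is an ideal. Ideals of either summand are ideals of
$A$, so $I$ is simple and $I'$ is semisimple. Induction on $\dim A$ completes
the proof.
\end{proof}

\section{Finite graded conformal algebras over the affine line}
\label{sec:Structure}

The two theorems of this section are proved independently of each other.
We begin with irreducible subalgebras. A subalgebra $A\subseteq\End V$ is
called {\em graded irreducible\/} if $A\ne0$ and $V$ has no nonzero proper
graded $A$-invariant subspaces.

\begin{thm}\label{thm:Irreducible}
Let $M$ be a finitely generated graded $H$-module, and let
$C\subseteq\Cend^\Gamma M$ be a finite irreducible subalgebra. Then
$M=H\otimes V$ for a finite-dimensional graded subspace $V\subseteq M$, and
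$C=\Cur A$ for a graded irreducible subalgebra $A\subseteq\End V$.
Both $A$ and $C$ are simple.
\end{thm}

If $M$ is given in advance as $H\otimes V'$, then
$V'\simeq M/TM\simeq V$ as graded spaces. So $C$ is conjugate to the current
algebra over a graded irreducible subalgebra of $\End V'$.

\begin{proof}
By Lemma~\ref{lem:Embedding}, we may choose a nonzero finite-dimensional
invariant subspace $V\subseteq M$ of the least dimension. By \eqref{eq:Right},
$HV$ is a submodule, so $HV=M$ and $\rho_V$ is injective. Let
$A\subseteq\End V$ be the subalgebra such that $\rho_V(C)$ is full in
$\Cur A$. It is graded irreducible by the choice of~$V$.

If $I,J$ are nonzero ideals of $A$, then $IV=JV=V$, whence $IJ\ne0$.
By Lemma~\ref{lem:Wedderburn}, $A$ is simple and has a unit, which is the
identity operator since $AV=V$. By Corollary~\ref{cor:SimpleCurrent},
$\rho_V(C)=\Cur A$, and $C$ is simple.

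In particular, there is $c\in C_e$ such that $c\circ_s v=v$ for all $v\in V$
and $s\in\Bbbk$. Suppose $\sum_{i=0}^nT^iv_i=0$ in $M$, where
$v_i\in V_\beta$. Applying $c$ and using \eqref{eq:Right}, we obtain
\[
\sum_{i=0}^n(T-\sigma(\beta)s)^iv_i=0,\qquad s\in\Bbbk.
\]
The coefficient at $s^n$ shows that $v_n=0$, and by induction all $v_i$
vanish. Hence the natural surjection $H\otimes V\to M$ is bijective.
By \eqref{eq:Right}, each $a\in C$ acts on $H\otimes V$ as $\rho_V(a)$ does
in \eqref{eq:Current}.
\end{proof}

We now prove the classification.

\begin{thm}\label{thm:Main}
A finite associative $(\Gamma,\sigma,\varphi)$-graded conformal algebra $C$
over the affine line is semisimple if and only if
\[
C\simeq\Cur A_1\oplus\dots\oplus\Cur A_p,
\]
where $A_1,\dots,A_p$ are finite-dimensional simple graded associative
algebras. It is simple if and only if it has this form with $p=1$.
\end{thm}

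\begin{proof}
Let $C$ be semisimple. Apply Lemma~\ref{lem:Embedding} to $M=C$ and to a finite
set generating $C$ over~$H$. We obtain a homomorphism $C\to\Cur\End V$ whose
kernel annihilates $HV=C$. The kernel is thus an ideal with zero
multiplication, and so it is zero.

Among the finite-dimensional algebras $A$ such that $C$ embeds into $\Cur A$,
choose one of the least dimension, and identify $C$ with its image. Then $C$
is full in $\Cur A$. Moreover,
\[
C\cap\Cur I\ne0\quad\text{for every nonzero ideal $I$ of $A$},
\]
since otherwise $C$ would embed into $\Cur(A/I)$. As $C\cap\Cur I$ is an ideal
of the semisimple algebra $C$, it follows that $I^2\ne0$. Thus $A$ is
semisimple, and by Lemma~\ref{lem:Wedderburn} it is a direct sum of simple
ideals $A_1,\dots,A_p$.

Apply Proposition~\ref{prop:Leading} to $K=C\cap\Cur A_k\ne0$. The
corresponding $L$ is a nonzero ideal of $A$ contained in $A_k$, so
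$L=A_k=A_k^2$ and $\Cur A_k\subseteq C$. This holds for every $k$. Therefore
\[
C=\Cur A=\Cur A_1\oplus\dots\oplus\Cur A_p.
\]
If $C$ is simple, then it is semisimple, and clearly $p=1$.

Conversely, each $\Cur A_k$ is simple by Corollary~\ref{cor:SimpleCurrent}.
A nonzero ideal of their direct sum projects onto at least one summand, so its
multiplication is nonzero.
\end{proof}

\begin{rem}
Let $\Bbbk$ be algebraically closed of characteristic zero, as in
\cite{KolGraded}. Then the ordinary algebras occurring in
Theorem~\ref{thm:Main} are known explicitly \cite{BZS}. They are the algebras
$M_n(\Bbbk)\otimes\Bbbk^\chi\Gamma_1$, where $\Gamma_1\le\Gamma$ is a finite
subgroup, $\Bbbk^\chi\Gamma_1$ is its group algebra twisted by
$\chi\in Z^2(\Gamma_1,\Bbbk^*)$, and $E_{ij}\otimes\gamma$ has degree
$\gamma_i\gamma\gamma_j^{-1}$ for fixed $\gamma_1,\dots,\gamma_n\in\Gamma$.
For $\Gamma=\{e\}$, Theorems~\ref{thm:Irreducible} and~\ref{thm:Main},
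together with the classical theorems of Burnside and Wedderburn, give the two
non-graded results quoted in the Introduction.
\end{rem}

\end{document}
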